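\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{question}[defn]{Question}

\newcommand{\pf}{\par\medskip\noindent{\normalfont\bfseries\underline{Proof.}}\ \normalfont}
\newcommand{\step}[1]{\par\medskip\noindent{\bfseries\underline{Step #1.}}\ }
\newcommand{\rtb}{\hfill$\Box$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Zr}{Z^{\mathrm{rat}}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\LARGE Removing the Alexander denominators from the\\[4pt]
Melvin-Morton-Rozansky expansion.}\\[8mm]
Claude. Autonomous unpublished manuscript
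\end{center}

\begin{abstract}
The sub-leading terms of the Melvin-Morton-Rozansky expansion have growing
powers of the Alexander polynomial as denominators. We show that these poles
are entirely an effect of Lagrange inversion: for every knot and every simple
Lie algebra, the compositional inverse of the Borel transform of the expansion
has Laurent polynomial coefficients. There is a version for Lie superalgebras.
We deduce Rozansky's conjecture on amphichiral knots, for all simple Lie
algebras. For the coloured Jones function we prove a converse, which solves the
rational realisation problem at every order when the Alexander module is cyclic.
\end{abstract}

\section{Introduction.}

When the colour of a quantum knot invariant is large, its leading behaviour is
classical. Bar-Natan and Garoufalidis \cite{BNG}, proving a conjecture of
Melvin, Morton and Rozansky (MMR), identified the leading term for a simple Lie
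algebra with a product of inverse Alexander polynomials. Kricker \cite{K1}
extended this to weight systems of Lie superalgebras, and pointed to the
sub-leading terms, and Rozansky's conjectures about them \cite{R1}, as the next
problem.

Let $K\subset S^3$ be a knot. Put $z=t^{1/2}-t^{-1/2}$, and let
$\Delta(t)\in\Z[z^2]$ be the Alexander polynomial, with $\Delta(1)=1$. Let $J_N$
be the coloured Jones polynomial in the $N$-dimensional representation, at
$q=e^\hbar$, normalised to be $1$ on the unknot. Rozansky himself proved the
first of his conjectures.

\begin{theorem}[\cite{R2}]\label{roz}
There are $P_n\in\Q[z^2]$, with $P_0=1$, such that as power series in $\hbar$
\begin{equation}\label{mmr}
J_N\ =\ \sum_{n\geq0}\hbar^n\,\frac{P_n(t)}{\Delta(t)^{2n+1}}\,\Big|_{t=e^{N\hbar}}.
\end{equation}
If one expands in powers of $q-1$ instead, the numerators lie in $\Z[z^2]$.\rtb
\end{theorem}

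Kricker \cite{K2} and Garoufalidis and Kricker \cite{GK} lifted this theorem to
the Kontsevich integral, and hence to all weight systems. More recently,
Garoufalidis and Wheeler \cite{GW} refined its arithmetic. These results bound
the denominators, but they do not say which polar parts occur. For the leading
term, Seifert's classical theorem says that every polynomial in $1+z^2\Z[z^2]$
is an Alexander polynomial. We ask what corresponds to this at the higher orders.

The answer is expressed by the following transform. Let
$V=\sum_{n\geq0}V_n\hbar^n$ have coefficients in a field of characteristic zero,
with $V_0\neq0$. Define $R_n=R_n[V]$ by requiring that
\begin{equation}\label{inv}
S(\sigma)=\sum_{n\geq0}R_n\frac{\sigma^{n+1}}{(n+1)!}
\qquad\mbox{and}\qquad
B(\zeta)=\sum_{n\geq0}V_n\frac{\zeta^{n+1}}{(n+1)!}
\end{equation}
be inverse to each other under composition. We call $B$ the Borel transform of
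$V$. Our results are as follows.

\begin{enumerate}
\item Inverting the Borel transform removes every pole. Below, $J_L$ is the MMR
expansion for a simple Lie algebra $L$, and $\Lambda$ is the weight lattice
(see section \ref{weights}). For $sl(2)$, $J_L$ is the series in (\ref{mmr}).

\begin{theorem}\label{main}
For every knot and every complex simple Lie algebra $L$, all the $R_n[J_L]$ are
Laurent polynomials, that is, elements of $\C[\Lambda]$. The first is
$R_0=\prod_{\alpha>0}\Delta(t^\alpha)$.\rtb
\end{theorem}

For the weight system of a Lie superalgebra, the same operation removes all the
poles that come from even roots (Theorem \ref{super}).

\item On the evidence of his tables, Rozansky \cite{R1} also conjectured that for
an amphichiral knot the term of order $2n$ in (\ref{mmr}) has denominator
$\Delta^{3n+1}$, in place of $\Delta^{4n+1}$. We prove this for every simple Lie
algebra (Corollary \ref{amph}). For $sl(2)$ the exponent is sharp for every $n$.

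\item For $sl(2)$, Theorem \ref{main} says that $P_n$ is determined modulo
$\Delta^{n-1}$ by the earlier terms. For example, every knot satisfies
\begin{equation}\label{cong}
P_2\equiv 3P_1^2 \pmod{\Delta},\qquad
P_3\equiv 10P_1P_2-15P_1^3\pmod{\Delta^2}.
\end{equation}
Rationally, the only other general constraint is a normalisation at $t=1$.

\begin{theorem}\label{real}
Fix a knot $K$ and $n\geq1$. Let $K'$ range over the knots that have the same
$\Delta,P_1,\ldots,P_{n-1}$ as $K$.
\begin{enumerate}
\item Every difference $P_n(K')-P_n(K)$ lies in $z^2\Delta^{n-1}\Q[z^2]$.
\item If the rational Alexander module of $K$ is cyclic, these differences
contain a subgroup that spans $z^2\Delta^{n-1}\Q[z^2]$ over $\Q$. This remains
true if $K'$ is required to have the same Alexander module as $K$.\rtb
\end{enumerate}
\end{theorem}

The hypothesis of (b) holds whenever $\Delta$ is square-free, and for some knot
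with any prescribed $\Delta$. By its last sentence, (b) can be applied at one
order after another.
\end{enumerate}

Our converse is limited to $sl(2)$ and to rational coefficients. We leave the
following open.

\begin{question}
Exactly which sequences $R_0,\ldots,R_n$ are realised by knots?\rtb
\end{question}

The proofs use several earlier ideas. Rozansky \cite{R2} obtained (\ref{mmr}) by
applying differential operators to an inverse determinant. The degree bound that
we impose on such operators, and its stability under Gaussian integration, are
those of the ``docile'' perturbed Gaussians of Bar-Natan and van der Veen
\cite{BV}. The link between one-dimensional Laplace integrals and inverse
functions is classical, and Borel transforms of (\ref{mmr}) are studied
analytically in examples in \cite{GGMW}. Realising diagrams by null claspers is
the method of Garoufalidis and Rozansky \cite{GR}. The new step is to reduce the
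whole expansion, for an arbitrary Alexander module, to an integral in \emph{one}
variable, and to put that integral in normal form without ever dividing by
$\Delta$.

Section 2 states the results that we quote. Section 3 develops the one-variable
integrals and then treats, in turn, Lie superalgebras, simple Lie algebras and
the realisation problem.

\section{Review of results.}

\subsection{Notation.}

Diagrams are uni-trivalent graphs modulo the antisymmetry and IHX relations
\cite{BN}, multiplied by disjoint union. The degree is half the number of
vertices, and univalent vertices are called legs. A connected diagram with $v$
trivalent vertices and $m$ legs satisfies
\begin{equation}\label{legs}
m\leq v+2,\qquad m\equiv v\pmod 2.
\end{equation}
Knots carry the zero framing. We regard the Kontsevich integral $Z(K)$ as a
series of diagrams by the inverse of the symmetrisation map. Its value on the
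unknot is $\Omega=\exp\sum b_{2m}\omega_{2m}$, where $\omega_{2m}$ is the wheel
with $2m$ legs and $\sum b_{2m}x^{2m}=\frac12\log\frac{\sinh(x/2)}{x/2}$.

A \emph{beaded} diagram has its oriented edges labelled by rational functions of
$t$ that are regular at $t=1$. The map Hair substitutes $t=e^x$, and replaces
$x^j$ by $j$ new legs attached to the edge. Suppose that the legs of a beaded
diagram $Y$ are labelled by elements of $\{1,\ldots,k\}$, and that $M$ is a
Hermitian $k\times k$ matrix of such functions. Then $\langle Y\rangle_M$ is the
sum over all ways of joining the legs in pairs, where an edge formed from legs
$i$ and $j$ receives the bead $M_{ij}$.

\subsection{The rational form of the Kontsevich integral.}

We need the formula by which the rational form is constructed from a surgery
presentation of $K$.

\begin{theorem}[\cite{K2,GK}]\label{rat}
For every knot $K$ there are
\begin{enumerate}
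\item a Hermitian $k\times k$ matrix $W$ over $\Z[t^{\pm1}]$ with
$\det W=\pm\Delta$, and
\item a series $Y=\sum_{v\geq1}Y_v$, where $Y_v$ is a finite combination of
connected diagrams with $v$ trivalent vertices, Laurent polynomial beads, and
legs labelled in $\{1,\ldots,k\}$,
\end{enumerate}
such that, with $\sum a_{2m}x^{2m}=\log\Delta(e^x)$,
\[
Z(K)=\Omega\cdot\exp\Big(-\frac12\sum a_{2m}\omega_{2m}\Big)\cdot
\mathrm{Hair}\,\Zr(K),\qquad \Zr(K)=\langle\exp Y\rangle_{-W^{-1}}.
\]
\rtb
\end{theorem}

Here $W$ is the equivariant linking matrix of the surgery link, and $Y$ is the
logarithm of its beaded Kontsevich integral with the struts removed. The usual
signature corrections are exponentials of closed connected diagrams, and we have
absorbed them into $Y$.

Let $G\subset S^3\setminus K$ be a connected graph clasper \cite{Ha} in which
every cycle, including every leaf, has linking number zero with $K$. Lift $G$ to
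the infinite cyclic cover. Define $\langle G\rangle$ by joining the legs of the
underlying diagram in pairs in all ways, using as beads the equivariant linking
numbers of the corresponding lifted leaves.

\begin{theorem}[\cite{GR,GK}, see also \cite{Mo}]\label{clasp}
Let $G_1,\ldots,G_r$ be disjoint claspers of this kind, each with $2n>0$
trivalent vertices, and let $K'$ result from surgery on all of them. Then $K'$
has the same Alexander module as $K$, and
\[
\Zr(K')-\Zr(K)=\sum_i\pm\langle G_i\rangle
+(\mbox{diagrams with more than $2n$ trivalent vertices}).
\]
A half twist in an edge of $G_i$ reverses the sign of its contribution.\rtb
\end{theorem}

\subsection{Weight systems from Lie (super)algebras.}\label{weights}

Let $L$ be a finite dimensional complex Lie superalgebra with an even,
invariant, supersymmetric, non-degenerate form. Assume that its even part is
reductive, and that a Cartan subalgebra $\h$ of the even part acts diagonalisably
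on $L$. This covers the simple Lie algebras and the superalgebras of \cite{K1}.
Write $\Phi_0^+$ and $\Phi_1^+$ for the positive even and odd roots, counted with
multiplicity. Let $\Lambda\subset\h^*$ be the group generated by the roots, or
the weight lattice if $L$ is a simple Lie algebra. We regard
$t^\mu\in\C[\Lambda]$ as the function $e^{\mu(X)}$ of $X\in\h$.

The weight system of $L$ sends a diagram of degree $d$ with $m$ legs to an
invariant polynomial of degree $m$ in $X\in L$. We multiply this by
$\hbar^{d-m}$ and restrict it to $\h$. After the map Hair, the effect is that a
bead $t$ becomes $e^{\ad X}$, and each trivalent vertex of a beaded diagram
contributes a factor $\hbar^{1/2}$. The wheel $\omega_{2m}$ becomes the supertrace
of $(\ad X)^{2m}$. So the image of $Z(K)/\Omega$ is
\begin{equation}\label{F}
F_L\ =\ \frac{\prod_{\beta\in\Phi_1^+}\Delta(t^\beta)}
{\prod_{\alpha\in\Phi_0^+}\Delta(t^\alpha)}\ Z_L ,
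\end{equation}
where $Z_L=1+O(\hbar)$ is the image of $\Zr(K)$. The fraction is the limit found
in \cite{K1}. The coefficients of $Z_L$ lie in the ring obtained from
$\C[\Lambda]$ by inverting $\Delta(t^\gamma)$ for every root $\gamma$.

Now let $L$ be a simple Lie algebra, and identify $\h$ with $\h^*$. Put
\[
\pi=\prod_{\alpha>0}\alpha(X),\qquad
\delta=\prod_{\alpha>0}(t^{\alpha/2}-t^{-\alpha/2}),\qquad E=\pi/\delta .
\]
The image of $\Omega$ restricts to $1/E$ on $\h$. The series $E$ is even and Weyl
invariant, and $E(0)=1$. We use three standard facts.
\begin{enumerate}
\item The quantum invariant of $K$ with highest weight $\lambda$ is the value on
$Z(K)$ of the weight system of $L$ and the irreducible module of highest weight
$\lambda$ \cite{LM}.
\item The symmetrisation of an invariant polynomial $f$ acts on that module by
the scalar $(\Omega(\partial)^{-1}f)(\lambda+\rho)$, where $\rho$ is half the sum
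of the positive roots \cite{Du,BGRT}.
\item For invariant $p$ and $f$ we have
$(p(\partial)f)|_\h=\pi^{-1}\,p|_\h(\partial)\,(\pi f|_\h)$ \cite{HC}.
\end{enumerate}
Hence $Z(K)$ acts on the module by $\pi^{-1}E(\hbar\partial)(\delta F_L)$,
evaluated at $X=\hbar(\lambda+\rho)$. For the unknot $F_L=1$, and Weyl's
denominator formula gives $E(\hbar\partial)\delta=E(\hbar\rho)\delta$. The
quantum invariant, normalised to be $1$ on the unknot, is therefore the value at
$X=\hbar(\lambda+\rho)$ of
\begin{equation}\label{J}
J_L\ =\ \delta^{-1}\,\frac{E(\hbar\partial)}{E(\hbar\rho)}\,(\delta F_L).
\end{equation}
This series in $\hbar$ is the MMR expansion. For $sl(2)$ we take
$(\alpha,\alpha)=2$ and $t=t^\alpha$.

Put $\Delta_L=\prod_{\alpha>0}\Delta(t^\alpha)$. Both $F_L$ and $\Delta_L$ are
Weyl invariant, and an anti-invariant element of $\C[\Lambda]$ is divisible by
$\delta$. Consequently
\begin{equation}\label{Jring}
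J_L\in\C[\Lambda][\Delta_L^{-1}][[\hbar]],\qquad J_L=\Delta_L^{-1}+O(\hbar).
\end{equation}

\section{Inverting the Borel transform.}

\subsection{Laplace series.}

Let $A$ be an integral domain containing $\Q$, and let $D$ be a non-zero element
of $A$. The formal integral $\int_0^\infty g(s)e^{-Ds}ds$ is the map
\[
I:A[D^{-1}][s][[\hbar]]\to A[D^{-1}][[\hbar]],\qquad I(s^k)=k!\,D^{-k-1},
\]
extended linearly and term by term in $\hbar$. A prime will denote $d/ds$.

\begin{defn}
A series $Q=\sum_{j\geq1}\hbar^jQ_j$ is \emph{docile} if each $Q_j$ lies in $A[s]$
and has degree at most $j+1$. A \emph{Laplace series} for $(A,D)$ is a series of
the form $I(e^Q)$ with $Q$ docile.\rtb
\end{defn}

Let $\cO=A[[\hbar,\hbar s]]$ be the ring of power series in $\hbar$ and $\hbar s$.
A series $Q\in\hbar A[s][[\hbar]]$ is docile exactly when $\hbar Q\in\cO$.

\begin{lemma}\label{subst}
Let $\varphi\in\hbar sA[D^{-1}][s][[\hbar]]$. Then for every $g$,
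\[
I(g)=I\big((1+\varphi')\,g(s+\varphi)\,e^{-D\varphi}\big).
\]
\pf Checking on monomials shows that $I(DG-G')=G(0)$ for every $G$. We have
$g=DG-G'$ for $G=\sum_kD^{-k-1}g^{(k)}$. Put
$\tilde G=G(s+\varphi)e^{-D\varphi}$. Then $\tilde G(0)=G(0)$, and
$D\tilde G-\tilde G'=(1+\varphi')g(s+\varphi)e^{-D\varphi}$.\rtb
\end{lemma}

\begin{prop}\label{normal}
A series $V$ with $V_0=D^{-1}$ is a Laplace series for $(A,D)$ if and only if
$R_n[V]\in A$ for all $n$.

\pf We first show that, for any $r_1,r_2,\ldots\in A$,
\begin{equation}\label{nf}
V=I\Big(\exp\Big(-\sum_{n\geq1}r_n\frac{\hbar^ns^{n+1}}{(n+1)!}\Big)\Big)
\quad\mbox{has}\quad R_0[V]=D,\quad R_n[V]=r_n .
\end{equation}
Put $S(\sigma)=D\sigma+\sum r_n\sigma^{n+1}/(n+1)!$, so that the exponent is
$Ds-S(\hbar s)/\hbar$. Write the inverse of $S$ as
$B(\zeta)=\sum v_n\zeta^{n+1}/(n+1)!$, with $v_n\in A[D^{-1}]$. Apply Lemma
\ref{subst} with $s+\varphi=B(\hbar Ds)/\hbar$. The new exponent is
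$D(s+\varphi)-Ds-D\varphi=0$, and so
\[
V=I\big(DB'(\hbar Ds)\big)
=\sum_nv_n\hbar^nD^{n+1}\frac{I(s^n)}{n!}=\sum_nv_n\hbar^n .
\]
This proves (\ref{nf}). Since $V$ is determined by the $R_n[V]$, it also proves
the ``if'' part.

For the converse, it suffices to bring any docile $Q$ to the form of the exponent
in (\ref{nf}) without changing $I(e^Q)$. Take $\varphi=\hbar^nf$, where
$f=\sum_{k=1}^{n+1}f_ks^k\in A[s]$. By Lemma \ref{subst} we may replace $Q$ by
\[
\tilde Q=Q(s+\varphi)-D\varphi+\log(1+\varphi').
\]
Both $\varphi/s$ and $\varphi'$ lie in $\cO$. Hence the substitution
$s\mapsto s+\varphi$ preserves $\cO$, and $\tilde Q$ is docile. Moreover
$\tilde Q_j=Q_j$ for $j<n$, and $\tilde Q_n=Q_n+f'-Df$. If $Q_n=\sum c_ks^k$,
define
\[
f_0=0,\qquad (k+1)f_{k+1}=Df_k-c_k\quad(0\leq k\leq n).
\]
This recursion does not divide by $D$, and it makes $\tilde Q_n$ an $A$-multiple
of $s^{n+1}$. Perform this step for $n=1,2,\ldots$ in turn. The process converges
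$\hbar$-adically.\rtb
\end{prop}

Expanding the exponential in (\ref{nf}) gives Lagrange's inversion formula
\begin{equation}\label{lag}
V_n=\sum_{m_1+2m_2+\cdots=n}\frac{(n+m)!}{R_0^{\,n+m+1}}
\prod_{j\geq1}\frac1{m_j!}\Big(\frac{-R_j}{(j+1)!}\Big)^{m_j},
\qquad m=\sum_jm_j .
\end{equation}
We also note that multiplying $V$ by a non-zero element $w$ of the coefficient
field replaces $S(\sigma)$ by $S(\sigma/w)$. Thus
\begin{equation}\label{unit}
R_n[wV]=w^{-n-1}R_n[V].
\end{equation}

The next lemma produces all the Laplace series that we need.

\begin{lemma}\label{ops}
Let $\partial_1,\ldots,\partial_r$ be commuting derivations of $A$, and let $w$ be
a unit of $A$. Let $\Pi(\partial)=\sum_{j\geq1}\hbar^j\Pi_j(\partial)$, where
$\Pi_j$ is a polynomial in the $\partial_i$ of degree at most $j+1$, with
coefficients in $A$ that are killed by every $\partial_i$. If $V$ is a Laplace
series for $(A,D)$, then so is $w^{-1}e^{\Pi(\partial)}(wV)$.

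\pf Put $\nabla_i=\partial_i+w^{-1}(\partial_iw)-s\,(\partial_iD)$. These operators
commute. Differentiating $k!\,D^{-k-1}$ shows that
$w^{-1}\partial_i(wI(g))=I(\nabla_ig)$. So we must show that, for docile $Q$, the
series $e^{\Pi(\nabla)}e^Q$ is the exponential of a docile series.

Define
\[
N(Q)=e^{-Q}\,\Pi(\nabla)\,e^Q
=\Pi\big(\nabla_1+(\partial_1Q),\ldots,\nabla_r+(\partial_rQ)\big)\cdot1 .
\]
Each operator $\hbar(\nabla_i+(\partial_iQ))$ preserves $\cO$. Since
$\deg\Pi_j\leq j+1$, it follows that $\hbar N(Q)\in\cO$. As $\Pi$ is divisible by
$\hbar$, we conclude that $N(Q)$ is docile, and also that $N(Q)$ modulo
$\hbar^{n+1}$ depends only on $Q$ modulo $\hbar^n$. The same holds over $A[\tau]$.
Therefore iteration of the equation
\[
Q^\tau=Q+\int_0^\tau N(Q^{\theta})\,d\theta
\]
converges $\hbar$-adically to a solution that is docile over $A[\tau]$. It
satisfies $\frac{d}{d\tau}e^{Q^\tau}=\Pi(\nabla)e^{Q^\tau}$, so
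$e^{Q^\tau}=e^{\tau\Pi(\nabla)}e^Q$. Now put $\tau=1$.\rtb
\end{lemma}

\subsection{Lie superalgebras.}

Take any $L$ as in section \ref{weights}. Let $A_L$ be the ring obtained from
$\C[\Lambda]$ by inverting $\Delta(t^\beta)$ for the \emph{odd} roots $\beta$. For
a Lie algebra, $A_L=\C[\Lambda]$.

Fix $\alpha\in\Phi_0^+$ and put $D=\Delta(t^\alpha)$. Let $A_\alpha$ be obtained
from $A_L$ by inverting every non-zero element of $\C[\Lambda]$ that is coprime
to $D$. Distinct positive even roots are not proportional. So
$\Delta(t^\gamma)$ is a unit of $A_\alpha$ for every other $\gamma\in\Phi_0^+$, and
(\ref{F}) reads
\begin{equation}\label{split}
F_L=w_\alpha\cdot Z_L/D,\qquad w_\alpha\mbox{ a unit of }A_\alpha .
\end{equation}
We shall show that $Z_L/D$ is a Laplace series for $(A_\alpha,D)$. The argument
has two steps.
\begin{enumerate}
\item We integrate out every variable except those of the even root spaces of
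$\pm\alpha$.
\item We write what remains as a differential operator applied to an inverse
determinant.
\end{enumerate}

\step{1}
The weight system turns the term $Y_v$ of Theorem \ref{rat} into $\hbar^{v/2}$
times a polynomial in $y=(y_1,\ldots,y_k)\in L^k$, with coefficients in
$\C[\Lambda]$. This polynomial has weight zero under $\h$, because the beads
commute with the action of $\h$. Joining legs in pairs is Wick's rule. So $Z_L$ is
the formal Gaussian expectation of $\exp Y(y)$, with covariance $-W^{-1}(e^{\ad X})$
applied to the inverse of the invariant form.

Choose even root vectors $e_{\pm\alpha}$ with $(e_\alpha,e_{-\alpha})=1$. Let
$\xi_i$ and $\bar\xi_i$ be the coordinates of $y_i$ along $e_\alpha$ and
$e_{-\alpha}$. The covariance does not couple these variables to the remaining
coordinates. On the remaining coordinates its entries lie in $A_\alpha$, since
$\det W(1)=\pm1$ and $\det W(t^\gamma)=\pm\Delta(t^\gamma)$.

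Contract the remaining coordinates first. By the usual exponential formula, the
result is $\exp U(\xi,\bar\xi)$, where $U$ is a sum over \emph{connected} diagrams
assembled from the terms of $Y$. The legs that are left free carry $\xi$'s and
$\bar\xi$'s, and the coefficients lie in $A_\alpha$. Each contraction pairs
opposite weights, so every term of $U$ has weight zero. It therefore contains
equally many $\xi$'s and $\bar\xi$'s, say $p$ of each. By (\ref{legs}), its number
of trivalent vertices is an even number $2j$, and $2p\leq2j+2$. Thus
\[
U=\sum_{j\geq1}\hbar^jU_j ,
\]
where $U_j$ can be written as a polynomial over $A_\alpha$ of degree at most $j+1$
in the products $\bar\xi_a\xi_b$.

\step{2}
The expectation of $\xi_b\bar\xi_a$ is $(M^{-1})_{ba}$, where $M$ is $-W(t^\alpha)$
or its transpose. Let $\varepsilon$ be a $k\times k$ matrix of indeterminates, and
put $\partial_{ab}=\partial/\partial\varepsilon_{ab}$. Wick's rule can be written
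\[
\mathbb{E}\Big(\prod_i\bar\xi_{a_i}\xi_{b_i}\Big)
=\det M\cdot\prod_i(-\partial_{a_ib_i})\,\frac1{\det(M+\varepsilon)}\,
\Big|_{\varepsilon=0}.
\]
(This is an identity of rational functions in the entries of $M$. It is obtained
by differentiating the convergent Gaussian integral for $1/\det M$.)

Let $D_\varepsilon=\pm\det(M+\varepsilon)$, with the sign chosen so that $D_0=D$.
Let $\Pi(\partial)$ result from $U$ on replacing each $\bar\xi_a\xi_b$ by
$-\partial_{ab}$. Then
\[
Z_L/D\ =\ e^{\Pi(\partial)}\,D_\varepsilon^{-1}\,\big|_{\varepsilon=0}.
\]
Now $D_\varepsilon^{-1}=I(1)$ is a Laplace series for
$(A_\alpha[\varepsilon],D_\varepsilon)$, and Step 1 shows that Lemma \ref{ops}
applies, with $w=1$. Setting $\varepsilon=0$ in the resulting docile exponent
proves the following.

\begin{prop}\label{lap}
For each $\alpha\in\Phi_0^+$, the series $Z_L/\Delta(t^\alpha)$ is a Laplace series
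for $(A_\alpha,\Delta(t^\alpha))$.\rtb
\end{prop}

No assumption was made on the multiplicities of the roots of $\Delta$, or on the
Alexander module.

\begin{theorem}\label{super}
For every knot and every $L$ as in section \ref{weights}, all the $R_n[F_L]$ lie
in $A_L$.

\pf By Propositions \ref{lap} and \ref{normal}, together with (\ref{split}) and
(\ref{unit}), $R_n[F_L]$ lies in $A_\alpha$ for every $\alpha\in\Phi_0^+$. It is
also a polynomial in the coefficients of $F_L$ and the inverse of the leading
one. So it lies in $A_L[\Delta(t^\alpha)^{-1}:\alpha\in\Phi_0^+]$.

Write $R_n[F_L]$ in lowest terms over the factorial ring $\C[\Lambda]$. Suppose
that some prime factor of its denominator is not a unit of $A_L$. By the second
inclusion, this prime divides some $\Delta(t^\alpha)$ with $\alpha$ even. It is
then not a unit of $A_\alpha$, which contradicts the first inclusion.\rtb
\end{theorem}

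\subsection{Simple Lie algebras and Rozansky's conjecture.}

Let $L$ be a simple Lie algebra. We pass from $F_L$ to the quantum invariants
using (\ref{J}). Write
\[
\frac{E(\hbar\partial)}{E(\hbar\rho)}=e^{\Pi(\partial)},\qquad
\Pi(\partial)=\log E(\hbar\partial)-\log E(\hbar\rho).
\]
The coefficient of $\hbar^j$ in $\Pi$ is zero for $j=0$, and in general is a
complex polynomial of degree at most $j$ in the directional derivatives along
$\h$. These derivatives are commuting derivations of $A_\alpha$. Since
$\Delta(1)\neq0$, the Weyl denominator $\delta$ is coprime to $D=\Delta(t^\alpha)$,
and so is a unit of $A_\alpha$.

Apply Lemma \ref{ops} to $V=Z_L/D$, with $w=\delta w_\alpha$. By (\ref{J}) and
(\ref{split}), it shows that $J_L/w_\alpha$ is a Laplace series for $(A_\alpha,D)$.
Hence $R_n[J_L]\in A_\alpha$ for every $\alpha$. By (\ref{Jring}) we also have
$R_n[J_L]\in\C[\Lambda][\Delta_L^{-1}]$ and $R_0[J_L]=\Delta_L$. The last paragraph
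of the proof of Theorem \ref{super} now gives $R_n[J_L]\in\C[\Lambda]$.
\textbf{This proves Theorem \ref{main}.}

\begin{corollary}\label{tri}
Write $J_L=\sum\hbar^nP_n/\Delta_L^{2n+1}$. For $n\geq1$,
\[
P_n=-\Delta_L^{\,n-1}R_n+\Theta_n(R_0,\ldots,R_{n-1}),
\]
where $\Theta_n$ is a universal polynomial with integer coefficients. In
particular $P_n$ is determined modulo $\Delta_L^{n-1}$ by
$\Delta_L,P_1,\ldots,P_{n-1}$. Moreover
\[
P_n\equiv(2n-1)!!\;P_1^{\,n}\pmod{\Delta_L}.
\]
\pf Multiply (\ref{lag}) by $R_0^{2n+1}$. The term indexed by $(m_j)$ then carries
the factor $R_0^{n-m}$, and $m\leq n$. Up to sign, its numerical coefficient counts
the partitions of an $(n+m)$-element set with $m_j$ blocks of size $j+1$. Only the
term with $m_n=1$ involves $R_n$. Only the term with $m_1=n$ has $m=n$, and
$P_1=-R_1$.\rtb
\end{corollary}

The first cases are
\[
P_1=-R_1,\qquad P_2=3R_1^2-R_0R_2,\qquad P_3=-15R_1^3+10R_0R_1R_2-R_0^2R_3,
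\]
and these give (\ref{cong}).

\begin{corollary}[Rozansky's conjecture]\label{amph}
Suppose that $K$ is isotopic to its mirror image, with either orientation. For
every simple Lie algebra $L$, the coefficient of $\hbar^{2n}$ in $J_L$ lies in
$\Delta_L^{-3n-1}\,\C[\Lambda]$.

\pf Taking the mirror image acts on $F_L$ by $(\hbar,X)\mapsto(-\hbar,-X)$, and
reversing the orientation acts by $X\mapsto-X$. The Chevalley involution preserves
the form and acts as $-1$ on $\h$, so $F_L$ is always even in $X$. For our knot,
$F_L$ is therefore even in $\hbar$. Since $E$ is even, so is $J_L$.

Thus the series $B$ and $S$ in (\ref{inv}) are odd, and $R_j=0$ for odd $j$. In
formula (\ref{lag}) for $V_{2n}$, every non-zero term then has $m\leq n$. Its
denominator is $R_0^{2n+m+1}$, and its numerator is a Laurent polynomial by Theorem
\ref{main}.\rtb
\end{corollary}

The bound is unaffected by an odd change of the variable $\hbar$, such as passing
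to $q^{1/2}-q^{-1/2}$. It is attained at every order by the figure-eight knot and
$sl(2)$. Here $\Delta=1-z^2$, and Habiro's formula (see \cite{Ma}) reads
\[
J_{sl(2)}=\sum_{k\geq0}\prod_{j=1}^k\big(z^2-4\sinh^2(j\hbar/2)\big)
=\frac1\Delta-\hbar^2\,\frac{1+z^2}{\Delta^4}+O(\hbar^4).
\]
So $R_2=1+z^2$, which is coprime to $\Delta$. The only term of $V_{2n}$ with $m=n$
is $\frac{(3n)!}{n!}(-R_2/6)^n\Delta^{-3n-1}$, and the pole has order exactly
$3n+1$.

Docility is preserved when $\hbar$ is replaced by any parameter
$\hbar+O(\hbar^2)$ in $\Q[[\hbar]]$. Theorem \ref{main} and Corollary \ref{tri}
therefore hold for the expansion in $q-1$ as well. In that variable the
polynomials $R_n$ for $sl(2)$ lie in $\Z[z^2]$. This follows by induction from
Theorem \ref{roz}, Corollary \ref{tri} and Gauss's lemma, because $\Delta$ is
primitive. For one of the two trefoils, expanding in $q-1$ gives
\[
\begin{array}{|c|l|l|}\hline
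n & P_n & R_n\\ \hline
0 & 1 & 1+z^2\\
1 & 2z^2+z^4 & -2z^2-z^4\\
2 & 1-3z^2-z^4 & -1+4z^2+9z^4+3z^6\\
3 & -3+13z^2-z^6 & 3+z^2-55z^4-60z^6-15z^8\\ \hline
\end{array}
\]

\subsection{Realisation for $sl(2)$.}

It remains to prove Theorem \ref{real}. Suppose that $K$ and $K'$ have the same
$\Delta,P_1,\ldots,P_{n-1}$. By Corollary \ref{tri}, $P_n(K')-P_n(K)$ is divisible
by $\Delta^{n-1}$. Both knots have $J_1=1$, so (\ref{mmr}) with $N=1$ shows that
the difference vanishes at $t=1$. Since $\Delta(1)=1$, this proves part (a).

Now assume that the rational Alexander module is cyclic, and so equal to
$\Q[t^{\pm1}]/(\Delta)$. Write $\langle G\rangle_{sl(2)}$ for the image of
$\langle G\rangle$ under the weight system, without its power of $\hbar$. By
(\ref{F}) and (\ref{J}), a surgery as in Theorem \ref{clasp} preserves
$\Delta,P_1,\ldots,P_{n-1}$ and changes $P_n$ by
$\Delta^{2n}\sum_i\pm\langle G_i\rangle_{sl(2)}$. We therefore need claspers with
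$2n$ trivalent vertices, which can be combined freely without changing the
ambient $S^3$, and whose values $\langle G\rangle_{sl(2)}$ span
\begin{equation}\label{target}
z^2\Delta^{-n-1}\,\Q[z^2].
\end{equation}

\step{1}
We construct the claspers. Let $\gamma\subset S^3\setminus K$ be a curve that has
linking number zero with $K$ and is unknotted in $S^3$. Give it the zero framing.
Let $\ell_\gamma(t)$ be the equivariant linking number of a lift of $\gamma$ with
its parallel. Then $\ell_\gamma(t)=\ell_\gamma(t^{-1})$, $\ell_\gamma(1)=0$, and
$\Delta\ell_\gamma$ is a Laurent polynomial. Modulo Laurent polynomials,
$\ell_\gamma$ is the Blanchfield pairing of $\gamma$ with itself.

We use two such curves. For $\gamma_1$, take a curve whose lift generates the
rational Alexander module, and unknot it by changing crossings with itself. The
Blanchfield pairing is non-degenerate, so
\[
\ell_{\gamma_1}=\mu/\Delta,\qquad \mu\in z^2\Q[z^2]\ \mbox{ coprime to }\Delta .
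\]
For $\gamma_0$, take a small ball that meets $K$ in an unknotted arc and misses a
spanning disc of $\gamma_1$. Let $\gamma_0$ form a Whitehead link with that arc.
The usual calculation for the Whitehead link gives $\ell_{\gamma_0}=\pm z^2$.

Let $\Gamma$ be a connected diagram with $2n$ trivalent vertices and $2p>0$ legs,
and let $a_1,\ldots,a_{2p}$ be integers. We build a clasper $G$ of shape $\Gamma$
as follows. Its inner part lies in a small ball missing $K$. Its leaves are
parallel copies of $\gamma$, where $\gamma$ is $\gamma_0$ or $\gamma_1$. These bound
parallel discs, and we make all the edges avoid the interiors of the discs. By
winding the $i$th leg around a meridian of $K$, we arrange that in the cover it
ends on the $t^{a_i}$-translate of a fixed lift of $\gamma$.

Any finite number of such claspers can be placed disjointly in this way. Each
leaf then bounds a disc in $S^3$ that is compatible with its framing and whose
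interior misses all the claspers. The surgered manifold is therefore again $S^3$
\cite{Ha}. Taking several copies and inserting half twists, we realise every
integer combination of the values $\langle G\rangle_{sl(2)}$.

\step{2}
We compute these values. By construction, $\langle G\rangle_{sl(2)}$ is, up to sign,
the Gaussian expectation of $\Gamma(t^{a_1}y,\ldots,t^{a_{2p}}y)$. Here
$y\in sl(2)$ has covariance $\ell_\gamma(e^{\ad X})$, and $t$ acts on $y$ as
$e^{\ad X}$. Let $e,f,h$ be the standard basis. Since $\ell_\gamma(1)=0$, the
component along $h$ contributes nothing, and we may take
\[
y=\xi e+\bar\xi f,\qquad t^ay=t^a\xi e+t^{-a}\bar\xi f,\qquad
\mathbb{E}\big((\xi\bar\xi)^p\big)=p!\,\ell_\gamma^{\,p}.
\]
Inserting a bubble in an edge adds two trivalent vertices, and multiplies the
value by a non-zero rational constant. So we may use any tree with $2p$ legs, where
$1\leq p\leq n+1$, after inserting $n+1-p$ bubbles.

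For $p=1$ we have $(t^ay,y)=(t^a+t^{-a})\,\xi\bar\xi$. As $a$ varies, the values span
$\ell_\gamma\,\Q[z^2]$. In particular, $\gamma_0$ provides all of $z^2\Q[z^2]$.

For $p\geq2$, note that $[t^ay,y]=(t^a-t^{-a})\,\xi\bar\xi\,h$ and
$(\ad y)^2h=4\,\xi\bar\xi\,h$. Hence there is a tree with $2p$ legs whose value is
\[
\big([t^ay,y],\,(\ad y)^{2p-4}[ty,y]\big)
=2\cdot4^{p-2}\,(t^a-t^{-a})(t-t^{-1})\,(\xi\bar\xi)^p .
\]
As $a$ varies, the expectations span $(t-t^{-1})^2\ell_\gamma^{\,p}\,\Q[z^2]$.

Thus the span of our values contains $z^2\Q[z^2]$, and also
\begin{equation}\label{avail}
(t-t^{-1})^2\mu^p\Delta^{-p}\,\Q[z^2]\qquad\mbox{for }1\leq p\leq n+1 .
\end{equation}
Since $\Delta(\pm1)\neq0$, the polynomial $(t-t^{-1})^2\mu^p=z^2(z^2+4)\mu^p$ is
invertible modulo $\Delta$. So any element of $z^2\Delta^{-p}\Q[z^2]$ differs from
an element of (\ref{avail}) by an element of $z^2\Delta^{1-p}\Q[z^2]$. By induction
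on $p$, our values span the whole of (\ref{target}).
\textbf{This proves Theorem \ref{real}.}\rtb

\begin{thebibliography}{GGMW}

\bibitem[BN]{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants},
Topology 34 (1995).

\bibitem[BNG]{BNG} D. Bar-Natan and S. Garoufalidis, \emph{On the
Melvin-Morton-Rozansky conjecture}, Invent. Math. 125 (1996).

\bibitem[BGRT]{BGRT} D. Bar-Natan, S. Garoufalidis, L. Rozansky and D. Thurston,
\emph{Wheels, wheeling, and the Kontsevich integral of the unknot},
Israel J. Math. 119 (2000).

\bibitem[BV]{BV} D. Bar-Natan and R. van der Veen, \emph{Perturbed Gaussian
generating functions for universal knot invariants}, arXiv:2109.02057.

\bibitem[Du]{Du} M. Duflo, \emph{Op\'erateurs diff\'erentiels bi-invariants sur un
groupe de Lie}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[GGMW]{GGMW} S. Garoufalidis, J. Gu, M. Mari\~no and C. Wheeler,
\emph{Resurgence of Chern-Simons theory at the trivial flat connection},
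arXiv:2111.04763.

\bibitem[GK]{GK} S. Garoufalidis and A. Kricker, \emph{A rational noncommutative
invariant of boundary links}, Geom. Topol. 8 (2004).

\bibitem[GR]{GR} S. Garoufalidis and L. Rozansky, \emph{The loop expansion of the
Kontsevich integral, the null-move and S-equivalence}, Topology 43 (2004).

\bibitem[GW]{GW} S. Garoufalidis and C. Wheeler, \emph{A lift of the colored Jones
polynomial of a knot}, arXiv:2603.01619.

\bibitem[Ha]{Ha} K. Habiro, \emph{Claspers and finite type invariants of links},
Geom. Topol. 4 (2000).

\bibitem[HC]{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie
algebra}, Amer. J. Math. 79 (1957).

\bibitem[K1]{K1} A. Kricker, \emph{Alexander-Conway limits of many Vassiliev weight
systems}, q-alg/9603011.

\bibitem[K2]{K2} A. Kricker, \emph{The lines of the Kontsevich integral and
Rozansky's rationality conjecture}, math/0005284.

\bibitem[LM]{LM} T. Q. T. Le and J. Murakami, \emph{The universal
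Vassiliev-Kontsevich invariant for framed oriented links},
Compositio Math. 102 (1996).

\bibitem[Ma]{Ma} G. Masbaum, \emph{Skein-theoretical derivation of some formulas of
Habiro}, Algebr. Geom. Topol. 3 (2003).

\bibitem[Mo]{Mo} D. Moussard, \emph{Splitting formulas for the rational lift of the
Kontsevich integral}, Algebr. Geom. Topol. 20 (2020).

\bibitem[R1]{R1} L. Rozansky, \emph{Higher order terms in the Melvin-Morton
expansion of the colored Jones polynomial}, Comm. Math. Phys. 183 (1997).

\bibitem[R2]{R2} L. Rozansky, \emph{The universal $R$-matrix, Burau representation,
and the Melvin-Morton expansion of the colored Jones polynomial},
Adv. Math. 134 (1998).

\end{thebibliography}

\end{document}
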